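# A common effective temperature at high frequency after a quantum quench of the transverse field Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the stationary state of a quenched integrable system, the temperature extracted from a fluctuation-dissipation relation depends on the frequency and on the observable. We prove that in the transverse field Ising chain both dependences disappear at high frequency. The result holds for every value of the field, every quench of it, and every local observable that is not invariant under the spin flip. The spectral weight in a window of fixed width at frequency $\pm\omega$ is $\exp[-\omega^2/Q+\eta_\pm\omega+o(\omega)]$, with explicit constants that do not depend on the observable. All these observables therefore share one asymptotic inverse temperature, which is a weighted average of the inverse temperatures of the modes. After a quench from $\Gamma_0$ to the critical point, this temperature is the arithmetic-geometric mean of $1$ and $|1-\Gamma_0|/(1+\Gamma_0)$.

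## I. Introduction

An isolated integrable system driven out of equilibrium by a quench is expected to relax locally to a generalized Gibbs ensemble (GGE) [1]. For the transverse field Ising chain this is established for static [2] and for dynamic [3] correlations. It remains to understand which features of thermal equilibrium survive in such a state.

Foini, Cugliandolo and Gambassi [4] approached this question with fluctuation-dissipation relations (FDRs), a tool from the physics of glasses [5]. For quenches to the critical point, they computed the effective temperatures of the local and global transverse magnetizations. These depend on frequency and differ from each other. For the order parameter they obtained the zero-frequency value numerically and left the frequency dependence open.

Later work reinforced this picture. Essler, Evangelisti and Fagotti [3] stressed that in a GGE no observable-independent function relates the absorption and emission spectra. Bortolin and Iucci [6] found operator-dependent temperatures in another solvable model. The authors of Ref. [7] used the frequency dependence to measure the parameters of the GGE with observables that are local in the quasi-particles.

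For the order parameter, most analytic results concern long real times [3,8,9]. At high frequency, the exact solution at infinite temperature has a Gaussian tail [10], and similar tails are seen numerically in other integrable chains [11]. At the critical point and in Gibbs equilibrium, McCoy, Perk and Shrock [12] wrote the autocorrelation as a Gaussian times a Fredholm determinant. The effective temperature, however, is set by the correction to the Gaussian exponent. To our knowledge this correction has not been determined in a GGE.

Here we determine it for all fields and for all local observables whose spectrum is unbounded. It turns out not to depend on the observable, so the relation excluded in Ref. [3] is recovered asymptotically. This extends the analysis of Ref. [4] in three ways: from critical to arbitrary quenches, from three observables to all those that break the spin-flip symmetry, and from a numerical zero-frequency estimate to an exact high-frequency law.

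The paper is organized as follows. Section II defines the effective temperatures and Sec. III the model. Section IV states the result, specializes it to critical quenches, and derives it from two propositions. Section V gives the conclusions. The propositions are proved in the Appendices.

## II. Effective temperatures

In a stationary state, the autocorrelation of a Hermitian operator $A$ defines a positive measure $\mu_A$ by
$$
\langle A(t)A\rangle=\int e^{-i\omega t}\mu_A(d\omega).
$$
Let $S_A$ denote its density, where it has one. The symmetric correlation and the linear response satisfy $\tilde C_+(\omega)=\pi[S_A(\omega)+S_A(-\omega)]$ and $\operatorname{Im}\tilde R(\omega)=\pi[S_A(\omega)-S_A(-\omega)]$. The FDR of Ref. [4], $\operatorname{Im}\tilde R=\tanh(\beta^A_{\rm eff}\,\omega/2)\,\tilde C_+$, is thus equivalent to
$$
\beta^A_{\rm eff}(\omega)=\frac1\omega\ln\frac{S_A(\omega)}{S_A(-\omega)} .\tag{1}
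$$
If $\tilde C_+$ and $\operatorname{Im}\tilde R$ are first integrated over a window of width $\delta>0$, the same relation gives
$$
\beta^A_{\rm eff}(\omega;\delta)=\frac1\omega\ln\frac{\mu_A([\omega,\omega+\delta])}{\mu_A([-\omega-\delta,-\omega])} .\tag{2}
$$

## III. The Ising chain and its stationary state after a quench

We consider the infinite chain
$$
H=-\sum_j\left(\sigma^x_j\sigma^x_{j+1}+\Gamma\sigma^z_j\right),\qquad \Gamma>0 .
$$
Its quasi-particle energies $\epsilon_k=2\sqrt{1+\Gamma^2-2\Gamma\cos k}$ fill the interval $[a,b]$, with $a=2|1-\Gamma|$ and $b=2(1+\Gamma)$. An operator is *local* if it acts on finitely many sites. It is *even* or *odd* according to its parity under the spin flip $\sigma^{x,y}\to-\sigma^{x,y}$.

By a GGE we mean the spin-flip invariant Gaussian state with occupations
$$
n_k=n_{-k}=\frac1{1+e^{\lambda_k}},\qquad \phi_k=1-2n_k=\tanh\frac{\lambda_k}2 .
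$$
Our only assumption is
$$
\int_0^\pi|\lambda_k|\,dk<\infty .\tag{3}
$$
Gibbs states have $\lambda_k=\beta\epsilon_k$. After a quench from the symmetric ground state at field $\Gamma_0\ne\Gamma$, the stationary two-time correlations are those of the GGE with [2,3]
$$
\phi_k=\frac{4[\Gamma\Gamma_0-(\Gamma+\Gamma_0)\cos k+1]}{\epsilon_k(\Gamma)\,\epsilon_k(\Gamma_0)} .\tag{4}
$$
Here $1-\phi_k^2$ can vanish only at $k=0,\pi$, and only to finite order. Hence (3) holds for every quench, including quenches from, to and across the critical point.

## IV. Results

### A. The high-frequency temperature

Let $K(m)$ and $E(m)$ be the complete elliptic integrals with parameter $m$. Define
$$
\epsilon_*^2=b^2\left[1-\frac{E(a^2/b^2)}{K(a^2/b^2)}\right],\qquad 
\varpi_k=\epsilon_k-\frac{\epsilon_*^2}{\epsilon_k}.\tag{5}
$$
Equation (C1) below shows that $\epsilon_*\le a$, so $\varpi_k>0$ for $0<k<\pi$. Set
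$$
Q=\frac1\pi\int_0^\pi\varpi_k\epsilon_k\,dk=4(1+\Gamma^2)-\epsilon_*^2,\qquad
\eta_\pm=\frac1{\pi Q}\int_0^\pi\varpi_k\ln(1\pm\phi_k)\,dk .\tag{6}
$$

**Theorem.** *Let $\Gamma>0$, let the GGE satisfy (3), and let $A$ be any local Hermitian operator that is not even.*

*(a) For every $\delta>0$, as $\omega\to+\infty$,*
$$
\ln\mu_A\big(\pm[\omega,\omega+\delta]\big)=-\frac{\omega^2}{Q}+\eta_\pm\,\omega+o(\omega).\tag{7}
$$
*Consequently*
$$
\lim_{\omega\to\infty}\beta^A_{\rm eff}(\omega;\delta)=\beta_\infty\equiv\eta_+-\eta_-=\frac{\int_0^\pi\varpi_k\lambda_k\,dk}{\int_0^\pi\varpi_k\epsilon_k\,dk}.\tag{8}
$$

*(b) Suppose that $\Gamma=1$, or that $A=\sigma^x_0$ and $\Gamma$ is arbitrary. Then (7) also holds for the densities $S_A(\pm\omega)$, and $\beta^A_{\rm eff}(\omega)\to\beta_\infty$.*

The restriction on $A$ cannot be dropped. An even local operator is a polynomial in fermions of bounded energy, so its spectral measure has compact support and the FDR is empty at high frequency.

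By (8), $\beta_\infty$ is the average of the mode inverse temperatures $\lambda_k/\epsilon_k$ with the positive weight $\epsilon_k^2-\epsilon_*^2$. In a Gibbs state it equals $\beta$, as it must.

### B. Quenches to the critical point

For $\Gamma=1$ we have $\epsilon_*=0$, $\varpi_k=4\sin(k/2)$ and $Q=8$. With $\Upsilon=(1+\Gamma_0)^2/(1-\Gamma_0)^2$, Eq. (4) gives $\lambda_k=2\operatorname{arsinh}[\sqrt\Upsilon\tan(k/2)]$. An integration by parts yields
$$
\beta_\infty=\frac2\pi\int_0^{\pi/2}\sin u\,\operatorname{arsinh}(\sqrt\Upsilon\tan u)\,du
=\frac2\pi\int_0^{\pi/2}\frac{du}{\sqrt{\sin^2u+\Upsilon^{-1}\cos^2u}} .
$$
By Gauss's formula for the arithmetic-geometric mean,
$$
T_\infty\equiv\frac1{\beta_\infty}=\mathrm{AGM}\!\left(1,\frac{|1-\Gamma_0|}{1+\Gamma_0}\right).\tag{9}
$$

For $\Gamma_0=0$ or $\infty$ the integrals (6) are elementary and give
$$
\ln S_A(\omega)=-\frac{\omega^2}8+\frac\omega2-\frac{|\omega|}\pi+o(|\omega|).
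$$
Thus $T_\infty=1$, whereas the zero-frequency temperature of the global transverse magnetization is $2$ [4].

For shallow quenches, $T_\infty\simeq\pi/[2\ln(8/|1-\Gamma_0|)]$. The temperature $T^E_{\rm eff}$ fixed by the energy vanishes much faster, as $|1-\Gamma_0|\,\big|\ln|1-\Gamma_0|\big|^{1/2}$ [4]. The ratio $T_\infty/T^E_{\rm eff}$ therefore diverges as $\Gamma_0\to1$.

### C. Derivation

The even and odd parts of $A$ are uncorrelated, and the even part does not contribute at large $|\omega|$. We may therefore take $A\neq0$ odd. Introduce the imaginary-time autocorrelation
$$
Z_A(\tau)=\int e^{-\tau\omega}\mu_A(d\omega),\qquad\tau\in\mathbb R,
$$
which is finite (Appendix A). Write $Z$ for $Z_{\sigma^x_0}$, and $Z_0$ for the same function at $\lambda\equiv0$. Put $\bar\omega(\tau)=-(\ln Z)'(\tau)$.

**Proposition 1.** *The measure $\mu_A$ has a density $S_A$. The probability densities*
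$$
f_\tau(u)=\frac{e^{-\tau\omega}S_A(\omega)}{Z_A(\tau)}\bigg|_{\omega=\bar\omega(\tau)+u}\tag{10}
$$
*have bounded second moments and satisfy $|\hat f_\tau(t)|\le Ce^{-|t|/t_0}$, uniformly in $\tau\in\mathbb R$.*

**Proposition 2.**

*(i) $(\ln Z_0)'(\tau)=Q\tau/2+P(\tau)$, where $P$ is periodic with zero mean. If $\Gamma=1$, then $P\equiv0$.*

*(ii) There are real numbers $s_\pm$ such that, as $\tau\to\pm\infty$,*
$$
(\ln Z)'(\tau)=\tfrac12Q\tau\pm\tfrac12Q\eta_\mp+P(\tau+s_\pm)+o(1).
$$

*(iii) $\ln(Z_A/Z)=O(\ln|\tau|)$. If $\Gamma=1$, then $Z_A/Z$ is asymptotic to a positive constant times a power of $|\tau|$ in each limit.*

For $A=\sigma^x_0$ in a Gibbs state at $\Gamma=1$, the linear term in (ii) agrees with the Szegő–Kac theorem applied to the determinant of Ref. [12].

*Proof of the Theorem.* Proposition 2 gives $\bar\omega(\tau)=-Q\tau/2+O(1)$ and
$$
\ln Z_A(\tau)=\tfrac14Q\tau^2+\tfrac12Q\eta_\mp|\tau|+o(|\tau|),\qquad\tau\to\pm\infty .
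$$
For a given $\omega$, choose $\tau$ with $\bar\omega(\tau)=\omega$. Then $\tau=-2\omega/Q+O(1)$, and
$$
\ln Z_A(\tau)+\tau\omega=-\frac{\omega^2}Q+\eta_\pm|\omega|+o(|\omega|),\qquad\omega\to\pm\infty .\tag{11}
$$

By Proposition 1, every sequence of densities $f_\tau$ has a subsequence that converges uniformly to a real-analytic probability density. Such a density gives positive mass to every interval. Hence $\inf_\tau\int_If_\tau>0$ for each fixed interval $I$.

For $\omega\to+\infty$ we have $\tau<0$ and
$$
\mu_A([\omega,\omega+\delta])=Z_A(\tau)\,e^{\tau\omega}\int_0^\delta e^{\tau u}f_\tau(u)\,du .
$$
The integral is at most $1$. For each $\delta'\in(0,\delta)$ it is at least $e^{-\delta'|\tau|}$ times a positive constant. Its logarithm is therefore $o(\omega)$, and (11) gives (7). Negative frequencies are treated in the same way. This proves (a).

For (b), use $S_A(\omega)=Z_A(\tau)e^{\tau\omega}f_\tau(0)$. The values $f_\tau(0)$ are bounded above, so it suffices to show that every limit density as $|\tau|\to\infty$ is strictly positive. The Laplace transform of $f_\tau$ is $e^{z\bar\omega(\tau)}Z_A(\tau+z)/Z_A(\tau)$.

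If $\Gamma=1$, this tends to $e^{2z^2}$ for each real $z$ by Proposition 2. The limit density is then Gaussian.

If $A=\sigma^x_0$ and $\Gamma\ne1$, parts (i) and (ii) of Proposition 2 show that each limit is one of the densities (10) of the state $\lambda\equiv0$. In that state [10],
$$
\langle\sigma^x_0(t)\sigma^x_0\rangle=\frac{\vartheta(\pi u/2K)}{\vartheta(0)}\,e^{-(1-E/K)u^2/2},\qquad u=2\max(1,\Gamma)\,t .
$$
Here the elliptic modulus is $\min(\Gamma,1/\Gamma)$, and $\vartheta$ is the Jacobi function $\vartheta_3$ for $\Gamma<1$ and $\vartheta_2$ for $\Gamma>1$. Both have non-negative Fourier coefficients. The spectral density is thus a positive superposition of Gaussians and has no zeros. ∎

## V. Summary and conclusions

At high frequency, all local observables of the Ising chain that break the spin-flip symmetry satisfy the FDR with one temperature. This holds in every GGE obeying (3). The temperature is given by (8), and by (9) after a critical quench.

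A temperature that is independent of both frequency and observable in some regime is the criterion for partial equilibrium proposed in Ref. [4]. The Ising chain meets it asymptotically although its state is not thermal. High-frequency FDRs alone therefore cannot certify thermalization, even when all local autocorrelations are tested.

We have not estimated the rate of convergence in (8), nor treated cross-correlations of different observables. For $\Gamma\ne1$ and general $A$, the result is proved for windows of arbitrary fixed width, not pointwise.

## Appendix A: Reduction to an extremal problem

### 1. A rank-one perturbation

The even local operators are the even polynomials in Majorana operators $\gamma_j$, with $\sigma^z_j=-i\gamma_{2j}\gamma_{2j+1}$ and $\sigma^x_j\sigma^x_{j+1}=-i\gamma_{2j+1}\gamma_{2j+2}$. Fold the chain at the origin by setting
$$
c_j^\dagger=\tfrac12\left(i^{-j}\gamma_j+i^{\,j-1}\gamma_{1-j}\right),\qquad j\ge1 .
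$$
These are canonical fermions, with $\sigma^z_0=1-2c_1^\dagger c_1$ and $[H,c^\dagger(f)]=c^\dagger(hf)$. The half-line Jacobi matrix $h$ has off-diagonal entries $2,2\Gamma,2,2\Gamma,\dots$, and its only non-zero diagonal entry is $h_{11}=2\Gamma$. Its spectrum is $\Sigma=[-b,-a]\cup[a,b]$.

Regard $\lambda$ and $\phi$ as odd functions on $\Sigma$ through $\lambda(\pm\epsilon_k)=\pm\lambda_k$, and put $n=(1-\phi)/2$. Since $n_k=n_{-k}$, the GGE has $\langle cc\rangle=0$ and $\langle c^\dagger(f)c(f')\rangle=\langle f',n(h)f\rangle$.

The Hamiltonian $\sigma^x_0H\sigma^x_0=H+2\Gamma\sigma^z_0$ corresponds to $h'=h-g|1\rangle\langle1|$, with $g=4\Gamma$. This is the setting of the Fermi-edge problem with a non-thermal distribution [13]. Summing the periodic continued fraction gives
$$
d(x)\equiv1+g\langle1|(x-h)^{-1}|1\rangle=\left[\frac{(x+2\Gamma)^2-4}{(x-2\Gamma)^2-4}\right]^{1/2},
$$
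and the resolvent identity gives
$$
\langle1|(x-h')^{-1}|u\rangle=\frac{\langle1|(x-h)^{-1}|u\rangle}{d(x)} .\tag{A1}
$$
Subscripts $\pm$ on functions of $x$ denote boundary values from above and below. On $\Sigma$ we have $d_\pm=\mp iw$ with $w>0$. The spectral measures of $h$ and $h'$ in the cyclic vector $|1\rangle$ are therefore
$$
d\nu=\frac{w\,dx}{\pi g},\qquad d\nu'=\frac{dx}{\pi g\,w}.
$$

We purify the state by doubling [14]. Let $\mathcal K=\ell^2(\mathbb N)\oplus\ell^2(\mathbb N)$, with the physical fermions acting on the first summand. The GGE is the restriction of the Slater state $\psi_0$ whose Fermi sea is
$$
\mathcal S=\{\sqrt n\,f\oplus\sqrt{1-n}\,f\}.
$$
Let $L$ be the second quantization of $h\oplus h$, normalized by $L\psi_0=0$. Then $L'=L+2\Gamma\sigma^z_0$ generates the one-particle dynamics of $\ell'=h'\oplus h$.

An odd local operator has the form $A=\sigma_0^xp$ with $p$ even. The operators $\sigma^x_0(t)\sigma^x_0$ and $e^{itL}e^{-itL'}$ solve the same differential equation, so
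$$
\langle A(t)A\rangle=\langle p\psi_0,e^{-itL'}p\psi_0\rangle,\qquad Z_A(\tau)=\|e^{-\tau L'/2}p\psi_0\|^2 .\tag{A2}
$$
The Dyson series converges for all complex times because $h$ is bounded. Moreover $p\psi_0\ne0$, because $0<n<1$ almost everywhere makes the state faithful on local operators.

The operator $e^{-\tau L'/2}$ transports creation operators by $e^{-\tau\ell'/2}$ and annihilation operators by $e^{\tau\ell'/2}$. Thus $\psi_\tau=Z(\tau)^{-1/2}e^{-\tau L'/2}\psi_0$ is the Slater state with sea $e^{-\tau\ell'/2}\mathcal S$. Let $\Pi_\tau$ be the projection onto this sea.

### 2. Representation by analytic functions

Write $\mathcal K=L^2(\nu')\oplus L^2(\nu)$, so that $\ell'$ is multiplication by $x$. Call $F$ *admissible* if
$$
F(x)=\text{polynomial}+\int\frac{u(x')\,d\nu(x')}{x-x'},\qquad u,\ e^{\lambda/2}u\in L^2(\nu).\tag{A3}
$$
Define
$$
\iota F=\left[-\frac g2(F_++F_-)\right]\oplus\left[e^{\lambda/2}\,\frac{ig}{2w}(F_+-F_-)\right].
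$$
Suppose the polynomial in (A3) vanishes. Taking the jump of (A1) across $\Sigma$ shows that $\iota F$ is the vector $u\oplus e^{\lambda/2}u$. These vectors make up $\mathcal S$.

The map $\iota$ is injective, and it satisfies $\iota(xF)=\ell'\iota F$ and $\iota1=-g\mathbf 1$, where $\mathbf 1=|1\rangle\oplus0$. We use the equivalent norms
$$
\|F\|_\tau^2\equiv\|e^{-\tau\ell'/2}\iota F\|^2=\frac g{4\pi}\int_\Sigma\left(|F_++F_-|^2+e^\lambda|F_+-F_-|^2\right)\frac{e^{-\tau x}\,dx}{w}.\tag{A4}
$$

For $j\in\mathbb Z$, let $\mathcal K_j$ be the image of the admissible functions that are $O(x^{j-1})$ at infinity. These closed spaces increase by one dimension at each step. They satisfy $\mathcal K_0=\mathcal S$ and $\ell'\mathcal K_j\subset\mathcal K_{j+1}$. Their intersection is trivial. Their union is dense, since it contains $\mathcal S$ and a dense subset of the first summand.

Let $F^{(j)}=x^{j-1}+\dots$ be the monic admissible function of least norm $\|\cdot\|_\tau$, and put $\kappa_j=\|F^{(j)}\|_\tau^2$. The vectors
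$$
\zeta_j=\kappa_j^{-1/2}e^{-\tau\ell'/2}\iota F^{(j)}
$$
form an orthonormal basis of $\mathcal K$, and the sea of $\psi_\tau$ is spanned by those with $j\le0$. In this basis $\ell'$ is a Jacobi matrix $J(\tau)$, with $J_{10}^2=\kappa_1/\kappa_0$.

This is the factorization solution of the Toda lattice [15]. Toda-type equations for Ising correlations go back to Perk [16]. We derive the few identities that we need.

Differentiate in $\tau$ the relation $\langle F^{(j)},G\rangle_\tau=0$, valid for $\iota G\in\mathcal K_{j-1}$. This gives $\langle\dot F^{(j)},G\rangle_\tau=\langle F^{(j)},xG\rangle_\tau$, and hence $\dot F^{(j)}=(\kappa_j/\kappa_{j-1})F^{(j-1)}$. Using also the three-term recurrence,
$$
\dot F^{(1)}=J_{10}^2F^{(0)},\qquad\dot F^{(0)}=(x-J_{00})F^{(0)}-F^{(1)},\qquad\dot\kappa_0=-J_{00}\kappa_0 .\tag{A5}
$$
At $\tau=0$, with $n_0=\int n\,d\nu$,
$$
F^{(1)}=1+g\int\frac{n\,d\nu}{x-x'},\qquad\iota F^{(1)}=-g(1-\Pi_0)\mathbf 1,\qquad\iota F^{(0)}=\frac{\Pi_0\mathbf 1}{n_0},\qquad\kappa_0=\frac1{n_0}.\tag{A6}
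$$

Write $F^{(1)}=1+\xi(\tau)/x+\dots$. Equation (A5) gives $\dot\xi=J_{10}^2$. The variance of $L'$ in $\psi_\tau$ is $(\ln Z)''=\|(1-\Pi_\tau)\ell'\Pi_\tau\|_{\rm HS}^2=J_{10}^2$ as well. Since $\xi(0)=gn_0$ and $(\ln Z)'(0)=-2\Gamma\langle\sigma^z_0\rangle=gn_0-2\Gamma$, we obtain the exact formula
$$
(\ln Z)'(\tau)=\xi(\tau)-2\Gamma .\tag{A7}
$$

### 3. General odd operators

Fix $N\ge1$. The *jet* of a function $F=O(x^{N-1})$ is the list of its Laurent coefficients of $x^{N-1},\dots,x^{-N}$. The space of jets is $\mathcal K_N/\mathcal K_{-N}$. It carries the positive Hermitian form
$$
q_\tau(\mathsf f)=\min\{\|F\|_\tau^2:\ F\text{ admissible with jet }\mathsf f\}.
$$
For $N=1$, the coefficient $\xi(\tau)$ is the minimizer of $q_\tau(1+\xi/x)$.

The *window space* at time $\tau$ is the span of the $4^N$ Slater states in which $\zeta_j$ is filled for $j\le-N$ and empty for $j>N$. It is the exterior algebra of the space of jets, with the norm $|\cdot|_\tau$ induced by $q_\tau$.

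By (A6), $\mathbf 1$ lies in the span of $\zeta_0$ and $\zeta_1$ at $\tau=0$. Each physical site vector is a polynomial in $\ell'$ applied to $\mathbf 1$. Hence $p\psi_0$ lies in the window space at $\tau=0$ if $N$ is large enough. Let $v_A\ne0$ and $v_\sigma$ be the elements of the exterior algebra that represent $p\psi_0$ and $\psi_0$.

The operator $e^{-\tau L'/2}$ maps the state with an empty window at time $0$ to a multiple of the corresponding state at time $\tau$. It also transports creation operators by $e^{-\tau\ell'/2}$. It therefore maps window space to window space. The common multiple cancels in the ratio
$$
\frac{Z_A(\tau)}{Z(\tau)}=\frac{|v_A|_\tau^2}{|v_\sigma|_\tau^2}.\tag{A8}
$$

## Appendix B: Proof of Proposition 1

By (A2), the tilted and recentred measure in (10) is the spectral measure of $L'-\bar\omega(\tau)$ in a unit vector $\Psi$ of the window space at time $\tau$.

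The operator $L'-\bar\omega(\tau)$ is the second quantization of $J(\tau)$, normal ordered with respect to $\psi_\tau$. Only terms with indices in $[-N,N+1]$ act non-trivially on $\Psi$, and $\|J\|=b$. The second moment is therefore bounded independently of $\tau$.

Two Slater states with sea projections $\Pi'$ and $\Pi''$ have an overlap of modulus
$$
\det\left[1-(\Pi'-\Pi'')^2\right]^{1/4}\le\exp\left(-\tfrac14\|\Pi'-\Pi''\|_{\rm HS}^2\right).
$$
The projection of each window basis state is within Hilbert–Schmidt distance $\sqrt{2N}$ of $\Pi_\tau$. Expanding $\Psi$ in these states gives
$$
|\langle\Psi,e^{-itL'}\Psi\rangle|\le4^Ne^{2N}e^{-\Xi_\tau(t)/8},\qquad\Xi_\tau(t)=\big\|[\Pi_\tau,e^{-it\ell'}]\big\|^2_{\rm HS}.\tag{B1}
$$

It remains to bound $\Xi_\tau$ from below. Identify $\mathcal K$ with $L^2(\Sigma,dx;\mathbb C^2)$. The commutator
$$
[\ell',\Pi_\tau]=J_{10}\big(|\zeta_1\rangle\langle\zeta_0|-|\zeta_0\rangle\langle\zeta_1|\big)
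$$
has a $2\times2$ kernel $\mathcal C(x,x')$, and
$$
\Xi_\tau(t)=\iint\|\mathcal C(x,x')\|_{\rm HS}^2\,\frac{4\sin^2[t(x-x')/2]}{(x-x')^2}\,dx\,dx' .
$$
We have $\|\mathcal C\|_{\rm HS}^2\ge2|\det\mathcal C|=2r(x)r(x')$, where
$$
r=J_{10}\,|\det(\zeta_0,\zeta_1)|=\kappa_0^{-1}e^{-\tau x}\,|\det(\iota F^{(0)},\iota F^{(1)})| .
$$
By (A5) and Liouville's formula, $r$ does not depend on $\tau$. By (A6), $r=\sqrt{n(1-n)}/\pi$. Therefore
$$
\Xi_\tau(t)\ge8\iint r(x)r(x')\frac{\sin^2[t(x-x')/2]}{(x-x')^2}\,dx\,dx' .
$$
The right side does not depend on $\tau$. By Fejér's theorem it is asymptotic to $4\pi|t|\int r^2dx$, and $\int r^2dx>0$. Together with (B1), this proves the uniform exponential bound, and with it the existence of the density. ∎

## Appendix C: Proof of Proposition 2

The method is that of Widom's extremal problem on several intervals [17]. The norm (A4) is a Hardy norm with an oscillating cross term, as in the Faddeev–Marchenko spaces of Volberg and Yuditskii [18]. In our case the cross term is negligible on one band and changes the weight on the other.

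### 1. Preliminaries

Let $y=\sqrt{(x^2-a^2)(x^2-b^2)}\sim x^2$, and define $\Phi(x)=\int_b^x(s^2-\epsilon_*^2)\,ds/y(s)$. For $\Gamma\neq1$, definition (5) is equivalent to
$$
\int_{-a}^a\frac{x^2-\epsilon_*^2}{|y|}\,dx=0 .\tag{C1}
$$
It follows that $\Phi$ is odd and that $\Phi=x-Q/x+O(x^{-3})$. On $\Sigma$ its boundary values are $\Phi_\pm=\pm i\theta$, where $\theta$ is real and
$$
\theta'(x)=-\operatorname{sgn}(x)\,\frac{x^2-\epsilon_*^2}{|y|}.
$$
By the maximum principle, $\operatorname{Re}\Phi$ has the sign of $\operatorname{Re}x$ off $\Sigma$.

The function $M_\tau=e^{\tau(x-\Phi)/2}$ and its inverse are bounded, and $|M_\tau|^2=e^{\tau x}$ on $\Sigma$. Across the gap, $M_\tau$ jumps by the factor $e^{-i\tau\theta(a)}$. Let $\mathcal T$ be the set of $\tau$ for which $M_\tau$ is single valued. Thus $\mathcal T=(2\pi/\theta(a))\mathbb Z$ for $\Gamma\ne1$, and $\mathcal T=\mathbb R$ for $\Gamma=1$.

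Suppose that $\Lambda=\Lambda(\infty)+\Lambda_1/x+\dots$ is holomorphic off $\Sigma$, up to a constant imaginary jump across the gap. Suppose also that its real part is the Poisson integral of a function $U$, the same on both sides of $\Sigma$. Collapsing the contour in $\oint\Lambda\Phi'dx$ and using (C1) gives
$$
\Lambda_1=-\frac1\pi\int_\Sigma U\theta'\,dx=\frac1{2\pi}\int_0^\pi\varpi_k\,[U(\epsilon_k)-U(-\epsilon_k)]\,dk .\tag{C2}
$$

Write $\oint|G|^2\rho=\int_\Sigma(|G_+|^2+|G_-|^2)\rho\,dx$. Let $\rho$ be a weight whose logarithm is integrable for the equilibrium measure of $\Sigma$, which is $dk/2\pi$ on each band. Let $\mathcal H(\rho)$ be the space of functions $G=O(x^{N-1})$ that are of Smirnov class off $\Sigma$, apart from the pole at infinity, and have $\oint|G|^2\rho<\infty$. We use three standard facts about these Hardy spaces [17].

1. $\mathcal H(\rho)$ is a Hilbert space, and the jet map is continuous and onto.
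2. There is an outer function of modulus $\sqrt\rho$ on $\Sigma$, single valued up to a constant phase jump across the gap. The jump tends to zero with the $L^1$ norm of $\ln\rho$. Multiplying by a suitable $M_s$ removes it.
3. $\mathcal H(1/w)$ consists of the functions (A3) with $u\in L^2(\nu)$ and polynomial part of degree less than $N$.

By (3), these facts apply to every weight below.

### 2. The limit of the extremal problem

Fix a sign $\varsigma=\pm$ and define
$$
W=\begin{cases}(1-\phi)^{-1},&\varsigma x>0,\\ 1+\phi,&\varsigma x<0.\end{cases}
$$
Let $D$ be a single-valued outer function with $|D|^2=We^{s_\varsigma x}$, for a suitable real $s_\varsigma$. Let $q^0$ denote the form $q$ for $\lambda\equiv0$.

**Lemma.** *As $\tau\to\varsigma\infty$ in $\mathcal T$, uniformly for $s$ in compact sets,*
$$
q_{\tau+s}(M_\tau\mathsf f)\longrightarrow q^0_{s+s_\varsigma}(D\mathsf f).\tag{C3}
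$$

*Proof.* Changing $s$ by $s'$ changes (A4) by at most a factor $e^{b|s'|}$, so it suffices to fix $s$. Put $\rho=ge^{-sx}/(2\pi w)$. The right side of (C3) is the minimum of $\oint W|G|^2\rho$ over $G\in\mathcal H(W\rho)$ with jet $\mathsf f$. By (A4),
$$
\|M_\tau G\|^2_{\tau+s}=\int_\Sigma B(v)\,\rho\,dx,\qquad v=\big(e^{-i\tau\theta/2}G_+,\ e^{i\tau\theta/2}G_-\big),
$$
where
$$
B(v)=\frac{|v_1|^2+|v_2|^2-2\phi\operatorname{Re}v_1\bar v_2}{1-\phi}=(1+\phi)|v_1|^2+\frac{|v_2-\phi v_1|^2}{1-\phi}.\tag{C4}
$$
Set $W_0=(1-|\phi|)/(1-\phi)$ and $W_1=1/(1-\phi)$. Then $W_0|v|^2\le B(v)\le2W_1|v|^2$. If $G\in\mathcal H(W_1\rho)$, then $M_\tau G$ is admissible by fact 3. Hence the forms on the left of (C3) are uniformly bounded, and so equicontinuous in $\mathsf f$.

*Lower bound.* Let $M_\tau G_\tau$ be the minimizers. The functions $G_\tau$ are bounded in $\mathcal H(W_0\rho)$. Along a subsequence they converge weakly to some $G$ with jet $\mathsf f$.

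Let $D_0$ be a single-valued outer function with $|D_0|^2$ comparable to $W_0$. Let $I$ be a compact interval inside the band $\varsigma x>0$. By fact 3, $D_0G_\tau$ is bounded in $L^2(I)$, and $|D_0G_\tau(z)|\le C|\operatorname{Im}z|^{-1/2}$ on the two semicircles with diameter $I$. On these semicircles $e^{-\tau\Phi}\to0$ boundedly.

Integrate $e^{-\tau\Phi}D_0G_\tau$ against a polynomial over $I$, and deform $I$ onto a semicircle. Dominated convergence then shows that
$$
e^{\mp i\tau\theta}(D_0G_\tau)_\pm\rightharpoonup0\quad\text{in }L^2(I).\tag{C5}
$$

Now take bounded test functions $f_\pm$, supported in compact parts of the open bands and in a set where $|\phi|$ stays away from $1$. Put $t=(e^{-i\tau\theta/2}f_+,\ e^{i\tau\theta/2}f_-)$. On the band $\varsigma x<0$, replace $t$ by $(t_1+\phi t_2,\ t_2+\phi t_1)$. We use the inequality
$$
B(v)\ge2\operatorname{Re}B(t,v)-B(t),
$$
where $B(t,v)$ is the associated sesquilinear form.

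On the band $\varsigma x<0$ one has exactly $B(t,v)=W(\bar f_+G_{\tau,+}+\bar f_-G_{\tau,-})$. On the other band the same holds up to terms whose integrals vanish in the limit by (C5). On both bands $\int B(t)\rho\to\oint W|f|^2\rho$, by the Riemann–Lebesgue lemma. Thus
$$
\liminf q_{\tau+s}(M_\tau\mathsf f)\ge\oint W\left(2\operatorname{Re}\bar fG-|f|^2\right)\rho .
$$
The supremum over $f_\pm$ is $\oint W|G|^2\rho$. This is at least the right side of (C3).

*Upper bound.* Let $G$ be the minimizer of the limit problem. For $\varepsilon>0$, take a single-valued outer function $O_\varepsilon$ with
$$
|O_\varepsilon|^2=\min\{1,W/(\varepsilon W_1)\}\,e^{s_\varepsilon x},
$$
where $s_\varepsilon\to0$ as $\varepsilon\to0$. Then $O_\varepsilon G\in\mathcal H(W_1\rho)$, and its jet and its norm in $\mathcal H(W\rho)$ converge to those of $G$. By equicontinuity it suffices to treat $G\in\mathcal H(W_1\rho)$.

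Let $D_1$ be a single-valued outer function with $|D_1|^2$ comparable to $W_1$. Choose smooth $f_\pm$ with compact support inside the band $\varsigma x<0$, and define
$$
Y_\tau(z)=\frac1{2\pi i}\int\frac{e^{i\tau\theta}f_+-e^{-i\tau\theta}f_-}{x-z}\,dx .
$$
On this band $\tau\theta'>0$. Two integrations by parts show that the negative-frequency part of $e^{i\tau\theta}f_+$ and the positive-frequency part of $e^{-i\tau\theta}f_-$ tend to zero uniformly. Hence $Y_{\tau,\pm}=e^{\pm i\tau\theta}f_\pm+o(1)$ uniformly on $\Sigma$. The jet of $Y_\tau$ also tends to zero.

For the trial function $G+Y_\tau/D_1$ we obtain, up to an error of vanishing norm,
$$
v=e^{-i\tau\theta/2}\big(G_+,\ f_-/D_{1,-}\big)+e^{i\tau\theta/2}\big(f_+/D_{1,+},\ G_-\big).
$$
The interference between the two terms vanishes by the Riemann–Lebesgue lemma.

On the band $\varsigma x>0$ we have $f_\pm=0$, and the limit of $\int B(v)\rho$ is $\oint W|G|^2\rho$ over that band. On the other band, choose $f_\mp/D_{1,\mp}$ close to $\phi G_\pm$ in $L^2(W_1\rho)$. By the last expression in (C4) and the symmetry of $B$, the limit is then arbitrarily close to $\oint(1+\phi)|G|^2\rho$ over that band. Equicontinuity corrects the small error in the jet. ∎

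### 3. Conclusion of the proof

(i) For $\lambda\equiv0$ and $\tau\in\mathcal T$, Eq. (A4) gives $q^0_{\tau+s}(M_\tau\mathsf f)=q^0_s(\mathsf f)$ exactly. Since $M_\tau=1+Q\tau/(2x)+\dots$, the minimizers satisfy $\xi^0(\tau+s)=\xi^0(s)+Q\tau/2$. By (A7), $P=(\ln Z_0)'-Q\tau/2$ is invariant under shifts in $\mathcal T$. At infinite temperature $Z_0$ is even, so $P$ is odd. It therefore has zero mean, and it vanishes when $\mathcal T=\mathbb R$.

(ii) Write $D=D(\infty)(1+d_1/x+\dots)$. The function $\ln W$ is odd and equals $-\varsigma\ln(1-\varsigma\phi)$ for $x>0$. Applying (C2) to $\ln D$ gives
$$
d_1=\tfrac12Qs_\varsigma-\tfrac12\varsigma Q\eta_{-\varsigma}.
$$
Take $N=1$ in the Lemma. The limit form is positive definite, so the minimizers converge:
$$
\xi(\tau+s)-\tfrac12Q\tau\longrightarrow\xi^0(s+s_\varsigma)-d_1 ,
$$
uniformly for $s$ in a period. With (A7) and part (i), this is statement (ii).

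(iii) By the Lemma, for large $\tau\in\mathcal T$ and $s$ in a period, the forms $q_{\tau+s}(M_\tau\,\cdot)$ lie between two fixed positive definite forms. On jets, and hence on their exterior algebra, $M_\tau$ and $M_\tau^{-1}$ act by matrices that are polynomial in $\tau$. Equation (A8) therefore bounds $Z_A/Z$ above and below by powers of $|\tau|$.

For $\Gamma=1$ the Lemma holds along all real $\tau$. For each fixed $v\ne0$, the norm $|v|_\tau$ is then asymptotic to a fixed norm of the non-zero polynomial $M_\tau^{-1}v$. This is asymptotic to a positive constant times a power of $|\tau|$, and (A8) gives the last claim. ∎
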